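\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main*}{Main Result}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Goldman--Turaev formality over any ring from a closed formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

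\begin{abstract}
We give a closed formula, with rational coefficients, for homomorphic expansions of the framed Goldman--Turaev Lie bialgebra of a surface with boundary. It is built from the integral of a rational function over a triangle, and uses no associator, Kontsevich integral or Hodge theory. We then solve the formality problem over every commutative ring, in every genus and for every framing. Apart from an explicit condition on the framing in genus one, formality holds to order $N\geq 2$ if and only if every prime $\ell$ with $2\ell-2\leq N$ is invertible. In positive genus, no group-like expansion attains this range.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Goldman \cite{Gol} showed in 1986 that smoothing the intersections of two loops on an oriented surface defines a Lie bracket. Turaev \cite{Tur} added a compatible cobracket by smoothing self-intersections. For a framed surface and a commutative ring $R$, the $R$-span of free loops thus becomes the \emph{Goldman--Turaev Lie bialgebra}. We write $\g_R$ for its completion with respect to the weight filtration. The \emph{formality problem} asks for a \emph{homomorphic expansion}: a filtered Lie bialgebra map $Z:\g_R\to\gr\g_R$ with $\gr Z=\mathrm{id}$. If $Z$ intertwines the operations up to errors whose weight exceeds that of the leading terms by more than $N$, we speak of \emph{formality to order $N$} (Definition~\ref{def:order}).

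Bar-Natan, Dancso, Hogan, Liu and Scherich \cite{BDHLS} obtain a homomorphic expansion from the Kontsevich integral, for $R=\mathbb C$ and a punctured disc with its planar framing. Over fields of characteristic zero, formality in every genus is due to Alekseev, Kawazumi, Kuno and Naef \cite{AKKN}. In this paper we construct expansions by an elementary formula, and determine exactly how much of formality holds over an arbitrary ring. Below, $\alpha_i,\beta_i,\gamma_j$ are standard generators of the fundamental group and $\rot^f$ is the rotation number.

\begin{main*}
Let $\Sigma$ be a compact connected oriented surface of genus $g$ with $n+1\geq1$ boundary components and $2g+n\geq2$. Let $f$ be a framing of $\Sigma$, let $R$ be a commutative ring, and let $N\geq2$. Then $\g_R$ is formal to order $N$ if and only if
\begin{enumerate}[\upshape(i)]
\item every prime $\ell$ with $2\ell-2\leq N$ is invertible in $R$, and
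\item if $g=1$, then $\rot^f(\alpha_1)$ and $\rot^f(\beta_1)$ lie in the ideal of $R$ generated by the numbers $\rot^f(\gamma_j)+1$, $1\leq j\leq n$.
\end{enumerate}
It is formal if and only if $R$ is a $\Q$-algebra and \textup{(ii)} holds. The expansions are given by closed formulas. If \textup{(i)} fails, then even the Goldman Lie algebra is not formal to order $N$.
\end{main*}

In more detail, everything is built from the integrals
\[
\int_\Delta t_i\,\nu^{-1}d\nu\,\nu^{-1}d\nu\,\nu^{-1},\qquad \nu=t_0+t_1X^{-1}+t_2Y,
\]
over the standard triangle, where $X$ and $Y$ generate the fundamental group of a pair of pants. They define a derivation which makes $\g_\Q$ graded, and $Z$ is the decomposition into its eigenspaces. Handles are reduced to pairs of pants by a change of variables over $\Z$. In genus zero the resulting $Z$ is homomorphic for all framings at once (Theorem~\ref{thm:adapted}).

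In an odd characteristic $\ell$, and assuming (ii), formality therefore holds to order $2\ell-3$ and no further. The expansions of \cite{BDHLS,AKKN} are \emph{group-like}, that is, induced by maps of Hopf algebras. In positive genus every group-like expansion has $\ell$ in a denominator already at order $\ell-1$ (Remark~\ref{rem:grouplike}), so the full range is out of their reach. We determine which primes occur in denominators, but not their optimal exponents. We do not treat closed surfaces.

\subsection*{Motivation: Kashiwara--Vergne theory}
Group-like homomorphic expansions correspond to solutions of the Kashiwara--Vergne (KV) equations \cite{KV} in a free Lie algebra \cite{AKKN0,AKKN}. Explicit rational solutions are known for quadratic Lie algebras \cite{Ver,AM}, but these are not enough for the cobracket. Alekseev and Torossian \cite{AT} remark that an explicit rational solution of the full problem would probably require a rational Drinfel'd associator. However, the formality problem does not involve the coproduct, so it is enough to solve the KV equations in the free \emph{associative} algebra. Theorem~\ref{thm:pants} does this in closed form. It does not give a solution in the free Lie algebra.

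\subsection*{Related work}
Other proofs in genus zero are due to Massuyeau \cite{Mas}, Alekseev--Naef \cite{AN} and Karuo--Tsuji \cite{KT}. Other proofs in higher genus are due to Hain \cite{Hain} and Taniguchi \cite{Tan2}. All of them work in characteristic zero. The primes in our genus zero expansion are the same as those in the bound of Alekseev--Podkopaeva--\v{S}evera \cite{APS} for rational associators. For comparable ranges of formality in characteristic $\ell$ see \cite{CH}, and for a comparison of multiplicative and additive preprojective algebras over rings see \cite{Kap}.

Several ideas are borrowed. From \cite{AKKN} we take the description of the cobracket as a divergence, and the plan of gluing pairs of pants and handles. The principle that the boundary loop determines the bracket is from \cite{MT,Naef}. Integrals of $\nu^{-1}d\nu$ over simplices appear in Hamida's formula for the Borel regulator \cite{Ham}. Our coordinates on a handle imitate the relation between Steinberg and Dennis--Stein symbols, and produce the relation of \cite{CBS}. Lemma~\ref{lem:restricted} adapts an argument of Bezrukavnikov--Kaledin \cite{BK}.

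\subsection*{Organisation}
Section~\ref{sec:concept} reduces formality to finding one linear operator. Section~\ref{sec:prelim} recalls the loop operations and gives a criterion for this operator. Section~\ref{sec:pants} solves the KV equations. Section~\ref{sec:surfaces} constructs the expansions, and Section~\ref{sec:obstr} proves that conditions (i) and (ii) are necessary.

\section{Conceptual summary}\label{sec:concept}

Let $V=\prod_{m\geq0}V_m$, where $V_m$ is a free $R$-module of finite rank, placed in weight $m$. Tensor products are completed throughout. Suppose that $V$ has a bracket and a cobracket which lower weights by at most two. Their components which lower weights by exactly two are the associated graded operations $[\cdot,\cdot]_{\gr}$ and $\delta_{\gr}$.

\begin{definition}\label{def:order}
An \emph{expansion} is a linear map $Z:V\to V$ such that $Z-1$ strictly raises weights. It is \emph{homomorphic to order $N$} if, whenever $u$ and $v$ have weights at least $i$ and $j$,
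\begin{align*}
Z[u,v]-[Zu,Zv]_{\gr}&\quad\text{has weight}>i+j-2+N,\\
(Z\otimes Z)\delta u-\delta_{\gr}Zu&\quad\text{has weight}>i-2+N.
\end{align*}
It is \emph{homomorphic} if both differences vanish. We call $V$ \emph{formal} (to order $N$) if such an expansion exists.
\end{definition}

These properties are preserved by change of rings. Being homomorphic to order $N$ depends only on the components of $Z$ which raise weights by at most $N$. Suppose that $V$ is defined over $\Z$, and that these components of some rational homomorphic expansion are defined over a subring $R_0\subseteq\Q$. Truncating, we see that $V$ is formal to order $N$ over every $R_0$-algebra.

\begin{lem}\label{lem:grading}
Let $R=\Q$ and $E=E_0+E_1+\cdots$, where $E_0$ acts on $V_m$ by $m/2$ and $E_k$ raises weights by $2k$. Suppose that
\begin{equation}\label{eq:grading}
E[u,v]=[Eu,v]+[u,Ev]-[u,v],\qquad (E\otimes1+1\otimes E)\delta u=\delta(Eu-u).
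\end{equation}
Then $Z=1+\sum_{k\geq1}Z_k$ is a homomorphic expansion, where
\begin{equation}\label{eq:Z}
Z_k=\sum_{\substack{k_1+\dots+k_r=k\\ k_i\geq1}}\frac{E_{k_1}E_{k_2}\cdots E_{k_r}}{k_1(k_1+k_2)\cdots(k_1+\dots+k_r)}.
\end{equation}
If $E_k$ is defined over $\Z[1/(k+1)!]$ for all $k\geq1$, then so is $Z_k$.
\end{lem}

\begin{proof}
With $Z_0=1$ we have $[E_0,Z_k]=kZ_k=\sum_{j\geq1}Z_{k-j}E_j$, so $ZE=E_0Z$. Hence the operations transported by $Z$ satisfy \eqref{eq:grading} with $E_0$ in place of $E$. This says that they are homogeneous of weight $-2$, so they equal their leading terms $[\cdot,\cdot]_{\gr}$ and $\delta_{\gr}$. The last claim is visible in \eqref{eq:Z}.
\end{proof}

\section{Preliminaries: the Goldman--Turaev Lie bialgebra and the divergence}\label{sec:prelim}

\subsection{Loops and weights}
Let $\partial_0,\dots,\partial_n$ be the boundary components of $\Sigma$, and let $\pi=\pi_1(\Sigma,*)$ with $*\in\partial_0$. Choose standard free generators $\calC=\{\alpha_i,\beta_i,\gamma_j\}$, $1\leq i\leq g$, $1\leq j\leq n$. They are simple loops, $\gamma_j$ is freely homotopic to $\partial_j$ with its boundary orientation, and
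\[
\gamma_0=\prod_i\alpha_i\beta_i\alpha_i^{-1}\beta_i^{-1}\prod_j\gamma_j
\]
runs along $\partial_0$. The weight filtration gives $\alpha_i-1,\beta_i-1$ weight one and $\gamma_j-1$ weight two. In genus zero it is the $I$-adic filtration of \cite{BDHLS} with degrees doubled. We use the coordinates
\begin{equation}\label{eq:coords}
x_i=(\alpha_i-1)\beta_i^{-1},\qquad y_i=(\beta_i-1)\alpha_i^{-1},\qquad z_j=\gamma_j-1,
\end{equation}
of weights $1,1,2$. They identify the completion of $R\pi$ with $A=R\langle\!\langle x_i,y_i,z_j\rangle\!\rangle$. The quotient $|A|$ of $A$ by the closed span of commutators is $\g_R$. It has a topological basis of cyclic words, so we are in the setting of Section~\ref{sec:concept}. We write $1$ for $|1|$, and
\[
|p\otimes q|=|p|\otimes|q|,\qquad p\wedge q=p\otimes q-q\otimes p,\qquad p\odot q=p\otimes q+q\otimes p.
\]
The bimodule structure on $A\otimes A$ is the outer one, $c(p\otimes q)c'=cp\otimes qc'$.

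\subsection{The operations}
For a free loop $\alpha$ and a based loop $\beta$ in general position, put
\[
\sigma(\alpha)\beta=\sum_{p\in\alpha\cap\beta}\varepsilon_p\,\beta_{*p}\,\alpha_p\,\beta_{p*},
\]
where $\varepsilon_p$ is the local intersection number. Each $\sigma(\alpha)$ is a derivation, and the Goldman bracket is $[\alpha,|\beta|]=|\sigma(\alpha)\beta|$. For the cobracket $\delta^f(\alpha)$, choose an immersed representative with $\rot^f=0$, and sum $\pm|\alpha'|\wedge|\alpha''|$ over its double points, where $\alpha',\alpha''$ are the two loops obtained by smoothing. Overall signs, which differ between \cite{BDHLS} and \cite{AKKN}, do not affect formality.

These operations are defined over $\Z$ and lower weights by at most two \cite[Section 3]{AKKN}. Up to an overall sign, the leading part of $\sigma$ is given in terms of cyclic derivatives by
\begin{equation}\label{eq:sigmagr}
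\sigma_{\gr}(k):\quad x_i\mapsto-\frac{\partial k}{\partial y_i},\qquad y_i\mapsto\frac{\partial k}{\partial x_i},\qquad z_j\mapsto\Big[z_j,\frac{\partial k}{\partial z_j}\Big].
\end{equation}

Let $f_0$ be the framing in which all loops of $\calC$ have rotation number zero. The difference $\chi=\rot^f-\rot^{f'}$ of two framings is a class in $H^1(\Sigma;\Z)$. Let $D_\chi$ be the derivation $\gamma\mapsto\chi(\gamma)\gamma$, $\gamma\in\pi$. Adding kinks to a representative shows that
\begin{equation}\label{eq:framing}
\delta^f(u)=\delta^{f'}(u)+1\wedge D_\chi u.
\end{equation}

\subsection{The divergence}
Until Section~\ref{sec:framings} we take $R=\Q$. For a member $e$ of a system of free generators, let $\partial_e:A\to A\otimes A$ be the derivation sending $e$ to $1\otimes1$ and the other generators to zero. For a continuous derivation $D$ of $A$, set
\[
\Div D=\sum_{c\in\calC}\big(|\partial_c(Dc)|-1\otimes|c^{-1}Dc|\big)\in|A|\otimes|A|.
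\]

\begin{thm}[\cite{AKKN}; see {\cite[Theorem 2.1]{Tan1}} for this form]\label{thm:div}
The divergence is a cocycle, that is, $\Div[D,D']=D(\Div D')-D'(\Div D)$, and $\delta^{f_0}=\Div\circ\,\sigma$.
\end{thm}

We also use $\Theta_ep=|e(\partial_ep)-(\partial_ep)e|$. This is unchanged if $e$ is shifted or rescaled by a constant.

\begin{lem}\label{lem:theta}\leavevmode
\begin{enumerate}[\upshape(a)]
\item $\sum_e\Theta_ep=-1\wedge|p|$, where the sum is over all generators.
\item If $P$ is a series in the generators $e_1,\dots,e_r$, and $Q$ is a series in the others, then for a series $p(X,Y)$ we have $\sum_i\Theta_{e_i}\big(p(P,Q)\big)=(\Theta_Xp)(P,Q)$.
\item The derivation which sends $c\mapsto[c,p]$ for $c$ in a subset $\calC'\subseteq\calC$, and kills the other generators, has divergence $\sum_{c\in\calC'}(1\wedge|p|+\Theta_cp)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\partial_eP=P'\otimes P''$, omitting the summation. On each word the sum $\sum_e(P'e\otimes P''-P'\otimes eP'')$ telescopes, so it equals $P\otimes1-1\otimes P$. This gives (a), and with the chain rule it gives (b). Part (c) follows from the Leibniz rule and $|c^{-1}[c,p]|=0$.
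\end{proof}

\subsection{A criterion}
Let $\calZ\subseteq|A|$ be the closed span of the $|\gamma_j^r|$ with $0\leq j\leq n$ and $r\geq0$. Every $\sigma(u)$ annihilates $\calZ$, since boundary loops can be made disjoint from any loop.

\begin{prop}\label{prop:criterion}
Let $E$ be a continuous derivation of $A$ such that
\[
E\gamma_0=\gamma_0\log\gamma_0,\qquad E\gamma_j\in\gamma_j\log\gamma_j+[\gamma_j,A]\quad(1\leq j\leq n),\qquad\Div E\in\calZ\otimes\calZ.
\]
Then $E$ satisfies \eqref{eq:grading} for the Goldman bracket and $\delta^{f_0}$.
\end{prop}

\begin{proof}
Put $w=\log\gamma_0$. Its part of weight two is $\sum[x_i,y_i]+\sum z_j$. Call a continuous derivation $\Pi:A\to A\otimes A$ \emph{tangential} if $\Pi z_j=[z_j,m_j]$ for some $m_j\in A\otimes A$, for all $j\geq1$. The map $(m_e)_e\mapsto\sum_e[e,m_e]$ on tuples of elements of $A\otimes A$, indexed by the generators, is injective: in each weight, look at the terms with the longest first tensor factor. So no cancellation occurs in the lowest weight part of
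\[
\sum_i\big([\Pi x_i,y_i]+[x_i,\Pi y_i]\big)+\sum_j[z_j,m_j],
\]
which is therefore the lowest weight part of $\Pi w$. Hence a tangential $\Pi$ is determined by $\Pi w$, and depends continuously on it.

Move the base point of $\alpha\in\pi$ to a point $\bullet$ of $\partial_0$ slightly after $*$ in the direction of $\gamma_0$, and put
\[
\kappa_\alpha(\beta)=\sum_{p\in\alpha\cap\beta}\varepsilon_p\,\beta_{*p}\alpha_{p\bullet}\otimes\alpha_{\bullet p}\beta_{p*}.
\]
This is the usual double bracket \cite[Section 2]{AKKN}. It is a derivation in $\beta$, and multiplying the two tensor factors gives $\sigma(\alpha)$. It is tangential, because $\alpha$ meets $\gamma_j$ only on its tail, which $\gamma_j$ traverses once in each direction. The loop $\gamma_0$ meets $\alpha$ only near $\bullet$, so $\kappa_\alpha(\gamma_0)=(\mathbf d\alpha)\gamma_0$. Here $\mathbf d\alpha=\pm(\alpha\otimes1-1\otimes\alpha)$, with a sign independent of $\alpha$. It follows that
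\[
\kappa_\alpha(w)=\frac{\ad_w}{e^{\ad_w}-1}\,\mathbf d\alpha=\mathbf d\alpha+[w,m],
\]
where $m$ is in the kernel of multiplication. Set $\Pi_\alpha=\kappa_\alpha-[\,\cdot\,,m]$. By linearity and continuity we obtain, for each $u\in A$, a tangential derivation $\Pi_u$ with $\Pi_uw=\mathbf du$, whose composite with multiplication is $\sigma(|u|)$.

Let $E$ act on $A\otimes A$ by the Leibniz rule, and consider the derivation $\Pi=E\Pi_u-\Pi_uE-\Pi_{Eu-u}$. Since $Ew=w$, we have $\Pi w=0$. For $c=\log\gamma_j$ we can write $Ec=c+[c,p]$ and $\Pi_uc=[c,m']$, and then
\[
(E\Pi_u-\Pi_uE)c=\big[c,\,[p,m']+Em'-\Pi_up\big].
\]
So $\Pi$ is tangential, and hence zero. Multiplying the tensor factors gives
\[
[E,\sigma(u)]=\sigma(Eu-u)\qquad(u\in|A|),
\]
which implies the first equation in \eqref{eq:grading}. For the second, apply $\Div$ and use Theorem~\ref{thm:div} together with $\sigma(u)(\Div E)=0$.
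\end{proof}

\section{A closed formula for the pair of pants}\label{sec:pants}

In this section we work in $\Q\langle\!\langle X-1,Y-1\rangle\!\rangle$. Let $\Delta=\{t_0+t_1+t_2=1,\ t_i\geq0\}$, oriented by $dt_1\wedge dt_2$. Put $(U_0,U_1,U_2)=(1,X^{-1},Y)$ and $\nu=\sum t_iU_i$. Define
\begin{equation}\label{eq:ab}
G_i=\int_\Delta t_i\,\nu^{-1}d\nu\,\nu^{-1}d\nu\,\nu^{-1},\qquad b=\tfrac12G_2Y,\qquad a=b+\tfrac12(G_0-\log Y).
\end{equation}
The integrals are taken coefficient by coefficient, and each coefficient is a polynomial form. For $M$ with constant term $1$, define
\[
\K(M)=\Big|\frac\xi2\coth\frac\xi2\Big|,\qquad\xi=\log M\otimes1-1\otimes\log M.
\]
Note that $\K(M^{-1})=\K(M)$. The first two equations below are the KV equations.

\begin{thm}\label{thm:pants}
The series $a$ and $b$ have the following properties.
\begin{enumerate}[\upshape(a)]
\item The derivation $X\mapsto X\log X+[X,a]$, $Y\mapsto Y\log Y+[Y,b]$ sends $XY$ to $XY\log(XY)$.
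\item $\Theta_Xa+\Theta_Yb=\frac12\big(1\otimes1+\K(XY)-\K(X)-\K(Y)\big)$.
\item $|a|=-\frac12|\log Y|$ and $|b|=0$.
\item A derivation $X\mapsto\lambda X$, $Y\mapsto\mu Y$, with $\lambda,\mu\in\Q$, sends $a$ and $b$ to constants.
\item The series have no constant terms, and their parts of degree $k$ are defined over $\Z[1/(k+1)!]$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $u=\log X$ and $v=\log Y$. Along the edge of $\Delta$ from vertex $i$ to vertex $j$, the integrals of $\nu^{-1}d\nu$ and $d\nu\,\nu^{-1}$ are $\log(U_i^{-1}U_j)$ and $\log(U_jU_i^{-1})$. Since $\sum t_iU_i=\nu$, Stokes' theorem gives
\begin{align*}
G_0+X^{-1}G_1+YG_2&=\int_\Delta d(d\nu\,\nu^{-1})=\log(YX)-u-v,\\
G_0+G_1X^{-1}+G_2Y&=-\int_\Delta d(\nu^{-1}d\nu)=u+v-\log(XY).
\end{align*}
Multiply the first line by $X$ on the left and $Y$ on the right, multiply the second by $XY$ on the right, and subtract. The terms with $G_1$ cancel. Using $(u+v)XY=X(u+v)Y-[X,v]Y$, we obtain
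\[
[X,G_0-v]Y+[XY,G_2Y]=2XY\log(XY)-2X(u+v)Y.
\]
The left side is $2([X,a]Y+X[Y,b])$, which proves (a).

(e) The part of $G_i$ of degree $k$ is the integral of an integer polynomial of degree at most $k-1$, and $\int_\Delta t_0^it_1^jt_2^m\,dt_1dt_2=i!\,j!\,m!/(i+j+m+2)!$.

(c), (d) Use the coordinates $s=t_1/t_0$ and $t=t_2/t_0$, and put $P_i=t_i\nu^{-1}U_i$. Then $P_0+P_1+P_2=1$ and $\nu^{-1}d\nu=d\log t_0+P_1\,ds/s+P_2\,dt/t$. Therefore
\begin{equation}\label{eq:toric}
G_iU_i=\int_0^\infty\!\!\int_0^\infty[P_1,P_2]P_i\,\frac{ds}s\frac{dt}t.
\end{equation}
As $|[P_1,P_2]P_i|=0$, we get (c). The $P_i$ depend only on $sX^{-1}$ and $tY$, so the derivation in (d) acts on the integrand as $-\lambda s\partial_s+\mu t\partial_t$. The commutator $[P_1,P_2]$ tends to zero when one of $s,t$ tends to $0$ or $\infty$. So the derivation kills $G_0$ and $G_2Y$, and (d) follows.

(b) By (c) and Lemma~\ref{lem:theta}(a),(b), the left side is $\frac12\Theta_XG_0=\frac12\Theta_{U_1}G_0$. Put $B=sU_1$ and $\rho=P_0=(1+B+tY)^{-1}$. Then $P_1=\rho B$, and the integrand of $G_0$ in \eqref{eq:toric} is
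\[
h=[P_0,P_1]P_0=\rho^2B\rho-\rho B\rho^2.
\]
Since $\partial_B\rho=-\rho\otimes\rho$, we have $\partial_Bh=\rho^2\wedge(\rho-\rho B\rho)-\rho\odot h$. As $|h|=|Bh|=0$, this gives
\[
\Theta_Bh=|B\rho^2|\odot|\rho-\rho B\rho|-|\rho^2|\odot|B\rho-B\rho B\rho|.
\]
Put $H_i=|P_i|$, $d_1=s\partial_s$ and $d_2=t\partial_t$. From $d_1\rho=-\rho B\rho$ and $(d_1+d_2)\rho=\rho^2-\rho$, the four traces above are, in order,
\[
(d_1+d_2)H_1,\qquad(1+d_1)H_0,\qquad(1+d_1+d_2)H_0,\qquad d_1H_1.
\]
Hence
\begin{equation}\label{eq:thetah}
\Theta_Bh=(d_1H_0\odot d_2H_1-d_2H_0\odot d_1H_1)+H_0\odot d_2H_1.
\end{equation}

Multiplied by $ds\,dt/(st)$, both summands are exact. The first has primitive $H_0\odot dH_1$. This vanishes on the edges $[12]$ and $[20]$. On $[01]$ it is $(1-H_1)\odot dH_1$, which integrates to $1\otimes1$. Since $d_2H_1=d_1H_2=-|P_1P_2|$ and $H_0=1-H_1-H_2$, the second has primitive
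\[
\tfrac12H_1\odot(H_1-1)\frac{ds}s+\tfrac12H_2\odot(1-H_2)\frac{dt}t=\tfrac12(\eta_{12}-\eta_{01}-\eta_{20}),\qquad\eta_{ij}=H_i\odot H_j\,d\log\frac{t_j}{t_i}.
\]
As $H_i$ is divisible by $t_i$, the form $\eta_{ij}$ is regular on $\Delta$ and vanishes on the edges other than $[ij]$. Let $M=U_i^{-1}U_j$, $M_1=M\otimes1$ and $M_2=1\otimes M$. Then
\[
\int_{[ij]}\eta_{ij}=\Big|\int_0^\infty\frac{(M_1+M_2)\,dr}{(1+rM_1)(1+rM_2)}\Big|=\Big|(M_1+M_2)\frac{\log M_1-\log M_2}{M_1-M_2}\Big|=2\K(M).
\]
On the edges $[12],[01],[20]$ we have $M=XY,X^{-1},Y^{-1}$. Stokes' theorem applied to \eqref{eq:thetah} now proves (b).
\end{proof}

\section{Expansions for framed surfaces}\label{sec:surfaces}

We call $\{\alpha_i,\beta_i\}$ and $\{\gamma_j\}$ the \emph{blocks} of generators. Their boundary words are $\alpha_i\beta_i\alpha_i^{-1}\beta_i^{-1}$ and $\gamma_j$, and the product of these words is $\gamma_0$. We first define $E$ on each block. On a block $\{\gamma_j\}$, set $E\gamma_j=\gamma_j\log\gamma_j$.

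\subsection{Handles}
Drop the index $i$. By \eqref{eq:coords}, $(1-xy)\alpha\beta=\alpha+\beta-1=(1-yx)\beta\alpha$. Thus
\[
\alpha\beta\alpha^{-1}\beta^{-1}=XY,\qquad\text{where }X=(1-xy)^{-1},\quad Y=1-yx.
\]
With $a=a(X,Y)$ and $b=b(X,Y)$, define
\begin{equation}\label{eq:handle}
Ex=\tfrac12\varphi(xy)x+xb-ax,\qquad Ey=\tfrac12y\varphi(xy)+ya-by,
\end{equation}
where
\[
\varphi(z)=-\frac{(1-z)\log(1-z)}z=1-\sum_{k\geq1}\frac{z^k}{k(k+1)}.
\]

\begin{lem}\label{lem:handle}
For $\Gamma=XY$ we have $E\Gamma=\Gamma\log\Gamma$ and $\Div E=\frac12\big(1\otimes1+\K(\Gamma)\big)$.
\end{lem}

\begin{proof}
We have $E(xy)=xy\,\varphi(xy)+[xy,a]$ and $E(yx)=yx\,\varphi(yx)+[yx,b]$. So $EX=X\log X+[X,a]$ and $EY=Y\log Y+[Y,b]$, and the first claim is Theorem~\ref{thm:pants}(a).

Next we express $\Div$ in the coordinates $x,y$. The sum $\sum_e|\partial_e(Ee)|$ is the trace of the matrix by which the Lie derivative acts on the basis $(de)$ of the free $A\otimes A^{\mathrm{op}}$-module of one-forms. A change of basis with matrix $J$ adds $\Tr((EJ)J^{-1})$ to it. From $\alpha=1+x\beta$ and $\beta=1+y\alpha$ we get
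\[
\begin{pmatrix}1&-x\otimes1\\-y\otimes1&1\end{pmatrix}\begin{pmatrix}d\alpha\\d\beta\end{pmatrix}=\begin{pmatrix}1\otimes\beta&0\\0&1\otimes\alpha\end{pmatrix}\begin{pmatrix}dx\\dy\end{pmatrix}.
\]
So the added term is $E|\log X|\otimes1+1\otimes E|\log\alpha+\log\beta|$. Its second summand cancels the correction term in the definition of $\Div$. Write $u=\log X$, $u_1=u\otimes1$ and $u_2=1\otimes u$. As $E|u|=|u|$, we find
\begin{equation}\label{eq:divhandle}
\Div E=|\partial_x(Ex)|+|\partial_y(Ey)|+|u_1|.
\end{equation}
There are three contributions to the first two terms.

The terms with $\varphi$ contribute the divided difference of $z\varphi(z)$ at $xy\otimes1$ and $1\otimes xy$. Since $xy=1-e^{-u}$, this is
\[
\Big|\frac{u_1e^{-u_1}-u_2e^{-u_2}}{e^{-u_2}-e^{-u_1}}\Big|=\K(X)-\tfrac12|u_1+u_2|.
\]
Differentiating the explicit letters $x,y$ in $xb-ax$ and $ya-by$ contributes $1\wedge|a+b|$. By Theorem~\ref{thm:pants}(c) and $|\log Y|=-|u|$, this is $\frac12|u_2-u_1|$.

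Finally, differentiating inside $b$ contributes $|x(\partial_xb)-(\partial_yb)y|$. Regard $b$ as a series in $xy$ and $yx$. An occurrence $p(xy)q$ gives $|xp|\otimes|yq|-|px|\otimes|qy|=0$. An occurrence $p(yx)q$ gives $|yxp|\otimes|q|-|p|\otimes|qyx|$. The total is $\Theta_Yb$, by Lemma~\ref{lem:theta}(b). Symmetrically, $a$ contributes $\Theta_Xa$.

The terms linear in $u_1,u_2$ cancel in \eqref{eq:divhandle}, leaving $\K(X)+\Theta_Xa+\Theta_Yb$. Now apply Theorem~\ref{thm:pants}(b), noting that $\K(Y)=\K(X)$ because $|(xy)^r|=|(yx)^r|$.
\end{proof}

\subsection{Gluing}
Suppose that $E'$ has been defined on the subalgebra $A'$ generated by the first few blocks, and let $\Gamma'$ be the product of their boundary words. Let $A'',\Gamma'',E''$ belong to the next block. Define
\begin{equation}\label{eq:glue}
E=E'+[\,\cdot\,,a(\Gamma',\Gamma'')]\ \text{ on }A',\qquad E=E''+[\,\cdot\,,b(\Gamma',\Gamma'')]\ \text{ on }A''.
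\end{equation}
After the last block we have a derivation $E$ of $A$. Call a framing \emph{adapted} if all $\alpha_i$ and $\beta_i$ have rotation number zero. In genus zero every framing is adapted.

\begin{thm}\label{thm:adapted}
The map $Z$ defined by \eqref{eq:Z}, \eqref{eq:ab}, \eqref{eq:handle} and \eqref{eq:glue} is a homomorphic expansion of $\g_\Q$ for all adapted framings simultaneously. It raises weights only by even amounts, and its component raising weights by $2k$ is defined over $\Z[1/(k+1)!]$.
\end{thm}

\begin{proof}
The series $a$ and $b$ are only evaluated at elements of the form $1+\cdots$, where the remaining terms have integer coefficients and positive even weights in the coordinates \eqref{eq:coords}. So $E$ has the form required in Lemma~\ref{lem:grading}. By Theorem~\ref{thm:pants}(e) and the series for $\varphi$, the component $E_k$ is defined over $\Z[1/(k+1)!]$ for $k\geq1$.

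Let $\calZ'$ be the closed span of $1$ and the $|\gamma_j^r|$ with $j\geq1$. We claim that at each stage, with $\Gamma$ the product of the boundary words used so far,
\[
E\Gamma=\Gamma\log\Gamma,\qquad\Div E\equiv\tfrac12\K(\Gamma)\pmod{\calZ'\otimes\calZ'}.
\]
This is clear for a block $\{\gamma_j\}$, and it is Lemma~\ref{lem:handle} for a handle. In the step \eqref{eq:glue}, the first equation follows from Theorem~\ref{thm:pants}(a). By Lemma~\ref{lem:theta}(b),(c),
\[
\Div E=\Div E'+\Div E''+(\Theta_Xa+\Theta_Yb)(\Gamma',\Gamma'')
\]
up to multiples of $1\wedge|a|$ and $1\wedge|b|$. Here $|b|=0$, and $|a|=-\frac12|\log\Gamma''|$ lies in $\calZ'$, since it vanishes for a commutator. Theorem~\ref{thm:pants}(b) completes the induction. By construction $E\gamma_j\in\gamma_j\log\gamma_j+[\gamma_j,A]$. So Proposition~\ref{prop:criterion} gives \eqref{eq:grading} for $f_0$.

An adapted framing differs from $f_0$ by a class $\chi$ which vanishes on all $\alpha_i,\beta_i$. We have $[D_\chi,E]=D_\chi$ on each block: this is immediate for $\gamma_j$, and both sides vanish on a handle. By Theorem~\ref{thm:pants}(d), the terms added in \eqref{eq:glue} commute with $D_\chi$. So $[D_\chi,E]=D_\chi$ on $A$, and by \eqref{eq:framing} the equations \eqref{eq:grading} hold for every adapted framing. Lemma~\ref{lem:grading} finishes the proof.
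\end{proof}

\begin{remark}\label{rem:grouplike}
Let $g\geq1$. A group-like expansion sends $\alpha_1$ to a group-like series, which becomes $e^{x_1}$ when the other variables are set to zero. So the image of $|\alpha_1-1|$ contains $|x_1^\ell|/\ell!$, and the prime $\ell$ occurs in a denominator at order $\ell-1$. In Theorem~\ref{thm:adapted} it does not occur before order $2\ell-2$.
\end{remark}

\subsection{Arbitrary framings}\label{sec:framings}
Put $q_j=\rot^f(\gamma_j)+1$. This vanishes exactly when $f$ extends over a disc capping $\partial_j$.

\begin{thm}\label{thm:sufficient}
Conditions \textup{(i)} and \textup{(ii)} imply that $\g_R$ is formal to order $N\geq2$. If $R$ is a $\Q$-algebra and \textup{(ii)} holds, then $\g_R$ is formal.
\end{thm}

\begin{proof}
Condition (i) says that $(\lfloor N/2\rfloor+1)!$ is invertible. So Theorem~\ref{thm:adapted} settles the case of adapted framings, and we may assume $g\geq1$.

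Let $\overline\Sigma$ be obtained by capping $\partial_1,\dots,\partial_n$, and let $\Lambda=H^1(\overline\Sigma;\Z)\subseteq H^1(\Sigma;\Z)$. Let $f'$ be the adapted framing which agrees with $f$ on the $\gamma_j$. Write $\rot^f-\rot^{f'}=r\chi$, where $\chi\in\Lambda$ and $r$ is the greatest common divisor of the $\rot^f(\alpha_i)$ and $\rot^f(\beta_i)$. As $D_\chi$ lowers weights by at most one, $f$ and $f'$ have the same graded cobracket. If $r=0$ in $R$, they have the same cobracket and we are done.

Consider the mapping classes $\tau$ which fix the boundary and act trivially on $H_1(\overline\Sigma)$. On this group, $c(\tau)=\rot^{f'}\circ\,\tau-\rot^{f'}$ is a homomorphism to $\Lambda$. A Dehn twist along $C$ changes the rotation number of a curve $\beta$ by $\pm(C\cdot\beta)\rot(C)$, see \cite{HJ}. Let $C$ be nonseparating, and let $C'$ be disjoint from it and homologous to it in $\overline\Sigma$. Then $c(T_CT_{C'}^{-1})$ is $\pm(\rot C-\rot C')$ times the dual class of $C$. By the Poincar\'e--Hopf theorem, this factor is $\pm q_j$ if $C,C',\partial_j$ bound a pair of pants, and it is $\pm2$ if $C,C'$ bound a subsurface of genus one. So the image of $c$ contains $q\Lambda$, where $q=2$ if $g\geq2$, and $q=\gcd(q_1,\dots,q_n)$ if $g=1$.

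Suppose that $q\neq0$, and choose $\tau$ with $c(\tau)=q\chi$. The operator $\tau-1$ strictly raises weights, so $\tau^s=\sum_k\binom sk(\tau-1)^k$ is defined for $s\in\Q$, with coefficients in $\Z[s]$. For $s\in\Z$, it preserves the bracket and carries $\delta^{f'}+sq\,(1\wedge D_\chi)$ to $\delta^{f'}$. These identities are polynomial in $s$ in each weight, so they hold for all $s\in\Q$. Hence $Z\tau^{r/q}$ is a homomorphic expansion for $f$ over $\Q$. This proves the theorem whenever the denominator of $r/q$ is invertible in $R$. In particular it proves it for $g\geq2$, since $N\geq2$.

For $g=1$, condition (ii) says that $r\in qR$. If $q=0$, then $r=0$ in $R$. Otherwise, let $\ell$ be a prime dividing the denominator of $r/q$, and let $\ell^e$ exactly divide $r$. From $r\in qR$ we get $\ell^e=\ell^{e+1}c'$ for some $c'\in R$. The idempotent $(\ell c')^{e+1}$ splits $R$ into a factor where $\ell$ is invertible and a factor where $\ell^e=0$, and so $r=0$. Doing this for each such $\ell$ writes $R$ as a finite product of rings which have already been treated.
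\end{proof}

\section{Obstructions to formality}\label{sec:obstr}

\subsection{The Goldman bracket in positive characteristic}
Let $R=\F$ be a field of characteristic $\ell$. We show that $\ell$-th powers of inner derivations are inner in the graded Lie algebra, and that this fails for the Goldman bracket at order $2\ell-2$.

\begin{lem}\label{lem:restricted}
For $k\in|A|$ of weight at least $d$, there is $k'\in|A|$ of weight at least $\ell(d-2)+2$ with $\sigma_{\gr}(k)^\ell=\sigma_{\gr}(k')$.
\end{lem}

\begin{proof}
Embed $A$ in a completed free algebra on pairs $(x,y)$ only, by writing $z_j=x_j'y_j'$ with new variables of weight one. The derivation $v$ given on all pairs by $x\mapsto-\partial k/\partial y$, $y\mapsto\partial k/\partial x$ restricts to \eqref{eq:sigmagr} on $A$.

We use differential forms modulo graded commutators, for which Cartan's formula holds in any characteristic. Let $\lambda=\sum|x\,dy|$. The derivation $v$ is characterised by $\iota_vd\lambda=-dk$, so $L_v\lambda=d(\iota_v\lambda-k)$. Both $L_v^\ell$ and $L_{v^\ell}$ are derivations of the algebra of forms which commute with $d$, and they agree on functions. So they are equal, and Cartan's formula for $v^\ell$ gives
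\[
\iota_{v^\ell}d\lambda=-dk',\qquad k'=\iota_{v^\ell}\lambda-v^{\ell-1}(\iota_v\lambda-k).
\]
Since $v^m(y_j')\in y_j'A$ for all $m$, the element $k'$ lies in $|A|$. It has the stated weight.
\end{proof}

\begin{thm}\label{thm:char}
If $2g+n\geq2$, then no expansion of $\g_\F$ is homomorphic to order $2\ell-2$ for the bracket.
\end{thm}

\begin{proof}
Suppose that $Z$ is one. For $h$ of weight at least $d$, apply Lemma~\ref{lem:restricted} to $k=Zh$ and put $h'=Z^{-1}k'$. Conjugating by $Z$, we see that
\begin{equation}\label{eq:power}
\ad_h^\ell-\ad_{h'}\ \text{ raises weights by more than }\ \ell(d-2)+2\ell-2=\ell d-2.
\end{equation}
Changing $h'$ in high weight, we may assume that it is a finite combination of loops.

\emph{Positive genus.} Write $\alpha=\alpha_1$ and $\beta=\beta_1$, and take $h=|\alpha-1|$ and $d=1$. Let $u\mapsto\bar u$ be the map to $\F[[\alpha-1]]$ which sends all other members of $\calC$ to $1$. Let $W=\alpha\,d/d\alpha$, and let $\varepsilon=\pm1$ be the intersection number of $\alpha$ and $\beta$. Then $\ad_h^\ell|\beta|=\varepsilon|\alpha^\ell\beta|$, and $[h',|\beta|]$ maps to $\varepsilon W\bar h'$. Applying \eqref{eq:power} to $|\beta-1|$ gives
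\[
\alpha^\ell\equiv W\bar h'\pmod{(\alpha-1)^\ell}.
\]
The operator $1-W^{\ell-1}$ kills the image of $W$, since $W^\ell=W$. It fixes $\ell$-th powers and lowers degrees by at most $\ell-1$. So $\alpha^\ell\equiv0$ modulo $\alpha-1$, a contradiction.

\emph{Genus zero.} Here $n\geq2$, and we count degrees, which are half of the weights. Take $h=|z_1^{\ell+1}z_2|$ and put $M=\ell(\ell+2)$. By \eqref{eq:power}, the derivation $\theta=\sigma(h)^\ell-\sigma(h')$ raises degrees on $|A|$ by at least $M$.

Let $u\mapsto\bar u$ now be abelianisation. For a loop $\gamma$, summing over its intersections with the tail of $\gamma_j$ gives $\sigma(\gamma)z_j=[z_j,p_j]$ with $\bar p_j=\varepsilon\gamma_j\,\partial\bar\gamma/\partial\gamma_j$. The sign $\varepsilon$ is independent of $j$ and $\gamma$. The same then holds for $h$ and $h'$.

If a derivation $D$ satisfies $Dz=[z,p]$, then $\nabla(c)=Dc+pc$ satisfies $\nabla(zc)=z\nabla c$ and $\nabla(cc')=(\nabla c)c'+cDc'$. Computing $\nabla^\ell z$ in both ways gives $D^\ell z=[z,\nabla^\ell1]$. If $D$ acts trivially on the abelianisation, as $\sigma(h)$ does, then $\nabla^\ell1$ abelianises to $\bar p^{\,\ell}$. Therefore $\theta z_j=[z_j,u_j]$, where $u=u_1-u_2$ satisfies
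\begin{equation}\label{eq:ubar}
\varepsilon\bar u=(W\bar h)^\ell-W\bar h',\qquad W=\gamma_1\frac\partial{\partial\gamma_1}-\gamma_2\frac\partial{\partial\gamma_2}.
\end{equation}

We have $\theta|z_1^Mz_2^M|=|z_2^Mz_1^Mu|-|z_1^Mz_2^Mu|$, and this vanishes in degrees below $3M$. Let $m$ be a word of length less than $M$ which occurs in $u$. The cyclic word $|z_1^Mz_2^Mm|$ contains $z_1^Mz_2^M$ exactly once, so it determines $m$. To cancel, it must also contain $z_2^Mz_1^M$, which forces $m=z_2^jz_1^i$. Symmetrically, $m$ is of the form $z_1^iz_2^j$. So $m$ is a power of $z_1$ or of $z_2$.

Thus \eqref{eq:ubar} lies in $\F[[z_1]]+\F[[z_2]]$ modulo degree $M$. This subspace is preserved by $W$. Applying $1-W^{\ell-1}$ as before, we find that $(W\bar h)^\ell$ lies in it modulo degree $M-\ell+1$. But the lowest part of $W\bar h$ is $z_1^\ell z_2-z_1^{\ell+1}$. So $(W\bar h)^\ell$ contains $(z_1^\ell z_2)^\ell$, which has degree $M-\ell$. This is a contradiction.
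\end{proof}

\subsection{The Turaev cobracket in genus one}

\begin{prop}\label{prop:genusone}
If $g=1$ and $\g_R$ is formal to order $1$, then condition \textup{(ii)} holds.
\end{prop}

\begin{proof}
Passing to a quotient ring, we may assume that all $q_j$ vanish in $R$. We must show that $r_1=\rot^f(\alpha)$ and $r_2=\rot^f(\beta)$ vanish, where $\alpha=\alpha_1$ and $\beta=\beta_1$. Give the one-holed torus $\overline\Sigma$ the framing with the same rotation numbers $r_1,r_2$. By \eqref{eq:framing}, the inclusion $\Sigma\subseteq\overline\Sigma$ induces a filtered map of Lie bialgebras over $R$.

For $i,j\geq0$ with $i+j\leq3$, the loop $\alpha^i\beta^j$ is a power of a simple curve of rotation number zero for $f_0$. So $\delta^{f_0}$ vanishes on it. On both surfaces, the cobracket of $|(\alpha-1)^i(\beta-1)^j|$ is therefore given by $1\wedge D_\chi$, with $\chi(\alpha)=r_1$ and $\chi(\beta)=r_2$. In particular, $\delta_{\gr}$ vanishes in weight three on $\overline\Sigma$. Moreover, for $h=|(\alpha-1)(\beta-1)|$ the lowest part of $\delta^fh$ is $1\wedge|r_2x+r_1y|$.

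If $Z$ is homomorphic to order $1$, this element is $\delta_{\gr}$ of the weight three part of $Zh$. Mapping to $\overline\Sigma$ gives $1\wedge|r_2x+r_1y|=0$, so $r_1=r_2=0$.
\end{proof}

\begin{proof}[Proof of the Main Result]
Sufficiency is Theorem~\ref{thm:sufficient}. If a prime $\ell$ with $2\ell-2\leq N$ is not invertible, then $R$ has a residue field of characteristic $\ell$. Theorem~\ref{thm:char} then excludes formality to order $N$, even for the bracket alone. Condition (ii) is necessary by Proposition~\ref{prop:genusone}. Finally, formality implies formality to every order, and so implies that every prime is invertible.
\end{proof}

\section{Glossary of notation}

\begin{center}\small
\begin{tabular}{lll}
$A$, $|A|=\g_R$ & completed group algebra and its cyclic quotient & Section~\ref{sec:prelim}\\
$a,b,G_i$ & the associative KV solution and its integrals & \eqref{eq:ab}\\
$D_\chi$ & the derivation $\gamma\mapsto\chi(\gamma)\gamma$ & \eqref{eq:framing}\\
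$\Div$, $\Theta_e$ & divergence and its tangential part & Section~\ref{sec:prelim}\\
$E$, $Z$ & grading derivation and expansion & \eqref{eq:glue}, \eqref{eq:Z}\\
$f_0$ & framing with rotation number zero on $\calC$ & Section~\ref{sec:prelim}\\
$\K(M)$ & boundary term in the second KV equation & Section~\ref{sec:pants}\\
$x_i,y_i,z_j$ & integral coordinates on $A$ & \eqref{eq:coords}
\end{tabular}
\end{center}

\end{document}
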